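\documentclass{amsart}

\usepackage{amssymb}
\usepackage{tikz-cd}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}[theorem]{Claim}
\newtheorem*{maintheorem}{Main Theorem}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\numberwithin{equation}{section}

\def\tp{\operatorname{tp}}
\def\dcl{\operatorname{dcl}}
\def\trdeg{\operatorname{trdeg}}
\def\Aut{\operatorname{Aut}}
\def\Gal{\operatorname{Gal}}
\def\SG{\mathcal{S}G}
\def\KK{\mathbb{K}}
\def\LL{\mathbb{L}}
\def\bS{\mathbb{S}}
\def\FF{\mathbb{F}}
\def\QQ{\mathbb{Q}}
\def\MM{\mathfrak{M}}
\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
\def\cF{\mathcal{F}}
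\def\cX{\mathcal{X}}
\def\fq{\mathfrak{q}}
\def\coc{{}^{\frown}}
\newcommand{\kind}[1]{\mathrel{\perp^{\mathrm{Kim}}_{#1}}}

\begin{document}

\title{NATP for pseudo classically closed fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a pseudo real closed or pseudo $p$-adically closed field is NATP if and only if the complete system of its absolute Galois group is NATP. This answers a question of Ahn, Kim, Lee and Lee. The theorem holds for all pseudo classically closed fields, and also for NCTP.

First, we show that infinitely many localities produce ATP inside the Galois group. Second, for fields with finitely many localities we prove an amalgamation theorem for types, with no boundedness assumption. It gives the main theorem, and a description of Kim-independence in terms of the Galois group and the real and $p$-adic closures.

Finally, we show that a Hilbertian pseudo classically closed field is NATP exactly when it has finitely many localities. This gives a natural family of pure fields which are NCTP and have both TP$_2$ and SOP.
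\end{abstract}

\maketitle

\section{Introduction}

Classification theory divides first-order theories according to the patterns of consistency and inconsistency that their formulas omit. Two of the resulting classes, NTP$_2$ and NSOP$_1$, extend simplicity in different directions, and each has its own theory of independence. The antichain tree property (ATP) of Ahn and Kim \cite{AK24} and the comb tree property (CTP) of Mutchnik \cite{Mut} and Hanson \cite{Han23} define classes which contain both:

\begin{center}
\begin{tikzcd}
{\rm NIP}\arrow{r} & {\rm NTP}_2\arrow{r} & {\rm NCTP}\arrow{r} & {\rm NATP}\\
{\rm stable}\arrow{r}\arrow{u} & {\rm simple}\arrow{r}\arrow{u} & {\rm NSOP}_1\arrow{u} &
\end{tikzcd}
\end{center}

Fields with a local-global principle supply basic examples on both sides. For pseudo algebraically closed (PAC) fields, Chatzidakis \cite{Cha19} reduced the amalgamation of types to amalgamation in the complete system $\SG(K)$ of the absolute Galois group. Her theorem was used to transfer NSOP$_n$ for $n\ge3$ \cite{Cha19}, NSOP$_1$ \cite{Ram18} and NATP \cite{AKL23} from $\SG(K)$ to $K$. For pseudo real closed (PRC) and pseudo $p$-adically closed (PpC) fields, Montenegro \cite{Mon17} proved NTP$_2$ when the field is \emph{bounded}, that is, has finitely many extensions of each degree. Montenegro and Rideau-Kikuchi \cite{MR23} extended this to bounded fields with other local-global principles.

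An unbounded formally real PRC field has both SOP and TP$_2$, so neither line of work applies to it. Such fields are a natural test for the claim that NATP unites NTP$_2$ and NSOP$_1$. Ahn, Kim and Lee \cite[Question 4.22]{AKL23} asked whether a PRC or PpC field is NATP when its Galois group has the embedding property. Ahn, Kim, Lee and Lee \cite{AKLL} proved that a PAC field is NATP exactly when $\SG(K)$ is, and ended their paper by asking whether the same holds for PRC and PpC fields. We answer both questions positively, for the larger class of pseudo classically closed fields.

\begin{maintheorem}
Let $K$ be a pseudo classically closed field, for instance a PRC or PpC field. Then $K$ is NATP if and only if $\SG(K)$ is NATP, and $K$ is NCTP if and only if $\SG(K)$ is NCTP.
\end{maintheorem}

In Section \ref{sec:prelim}, we collect facts on tree properties, complete systems and the \emph{localities} of a field, which are its minimal real and $p$-adic closures. In Section \ref{sec:infinite}, we show that $\SG(K)$ has ATP when there are infinitely many localities.

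Section \ref{sec:amalg} contains the main tool, Theorem \ref{thm:amalg}. When there are finitely many localities, it says that generic types over fields with a common pairwise intersection can be amalgamated as soon as they can be amalgamated in $\SG(K)$ and in each locality \emph{separately}. Its model is the theorem of \cite{Cha19}, and the method of prescribing a Galois action and then realizing it goes back to \cite{CDM} and \cite{FJ}. The new difficulty is that the separate solutions have to fit together, although the decomposition groups are not part of the language of $\SG(K)$ and are determined only up to conjugacy. We use the Galois characterization of real and $p$-adically closed fields to show that the solution in $\SG(K)$ respects their conjugacy classes. The rigidity of these fields then removes the ambiguity caused by conjugation.

In Section \ref{sec:main}, we prove the Main Theorem. In Section \ref{sec:kim}, we show that Kim-independence over a model is the conjunction of algebraic independence, nonforking in each locality, and Kim-independence in the Galois group. For bounded fields, forking was described in \cite{Mon17,MR23}.

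Section \ref{sec:examples} is devoted to examples. In particular, a Hilbertian PRC field is NATP if and only if it has finitely many orderings, and it is then NCTP.

\section{Preliminaries}\label{sec:prelim}

All fields have characteristic zero. We write $F^a$ for the algebraic closure of $F$ and $G(F)$ for its absolute Galois group. Homomorphisms of profinite groups are continuous. For fields, \emph{independent} means algebraically independent. We will use the following standard observation.
\begin{equation}\label{eq:weight}
\parbox{0.85\textwidth}{If $A_0,\dots,A_n$ are independent over $E$ and $\trdeg(E(c)/E)\le n$, then $c$ is independent from some $A_j$ over $E$.}
\end{equation}

\subsection{Tree properties}

Trees carry the language $\{\unlhd,\wedge,<_{lex}\}$, and \emph{strong indiscernibility} is indiscernibility for quantifier-free types in this language. A \emph{descending comb} is a finite set with the same quantifier-free type as $\{0^m\coc1:m<n\}$ for some $n$.

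\begin{definition}
A theory has \emph{ATP} (respectively \emph{CTP}) if there are a formula $\varphi(x;y)$, a number $k<\omega$ and parameters $(a_\eta)_{\eta\in2^{<\omega}}$ such that $\{\varphi(x;a_\eta):\eta\in X\}$ is
\begin{enumerate}
\item consistent for every finite antichain (respectively descending comb) $X$;
\item inconsistent for every chain $X$ of size $k$.
\end{enumerate}
\end{definition}

For ATP one usually requires $k=2$. This gives the same class of theories \cite[Lemma 3.20]{AKL23}.

\begin{fact}\label{fact:trees}$ $
\begin{enumerate}
\item \cite{Mut,Han23,KR23} ATP implies CTP, and CTP implies TP$_2$ and SOP$_1$.
\item \cite{KKS14,TT12} Every tree of tuples indexed by $\omega^{<\omega}$ has a strongly indiscernible tree locally based on it, over any given set. By compactness, a witness of ATP or CTP can be taken strongly indiscernible and indexed by $\omega^{<\lambda}$, for any infinite ordinal $\lambda$.
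\item \cite[Corollary 3.23]{AKL23} Let $\lambda<\operatorname{cf}(\kappa)$ be infinite. Every coloring of the set $2^\kappa$ with $\lambda$ colors has a monochromatic subset which contains a copy, with the same quantifier-free type, of each finite antichain of $2^{<\omega}$.
\end{enumerate}
\end{fact}

\subsection{Complete systems}

The \emph{complete system} $\SG(F)$ is a many-sorted structure \cite{CDM,Cha98}. Its $n$-th sort consists of the cosets of the open normal subgroups $N\le G(F)$ of index at most $n$. Its relations describe inclusion of these subgroups, inclusion of cosets, and multiplication in each $G(F)/N$. The automorphisms of $\SG(F)$ are exactly those induced by automorphisms of $G(F)$.

An element of $\SG(F)$ is the same thing as an automorphism of a finite Galois extension of $F$. Hence $\SG(F)$ is uniformly interpretable in the pair $(\Omega,F)$, for any algebraically closed $\Omega\supseteq F$. If $A$ is relatively algebraically closed in $F$, then $G(F)\to G(A)$ is onto, so $\SG(A)\subseteq\SG(F)$, and every element of $\SG(A)$ is definable over $A^a$ in the pair. An isomorphism $f:A^a\to B^a$ with $f(A)=B$ induces $\mathcal Sf:\SG(A)\to\SG(B)$.

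The next lemma also follows from the results on pairs in \cite{AKLL,Kim26}.

\begin{lemma}\label{lem:easy}
For any field $F$, if $\SG(F)$ has ATP or CTP, then so does $F$.
\end{lemma}

\begin{proof}
Work in a monster model $(\Omega,F)$ of the theory of the pair. Let $\theta(s;t)$, $k$ and $(t_\eta)$ be a witness in $\SG(F)$, where $\theta$ has no parameters. A tuple of the sorts of $s$ or $t$ comes from a Galois extension of degree at most some fixed $m$. It can be described by the minimal polynomial of a primitive element, together with polynomials in this element which give the relevant subfields and automorphisms. Call the tuple of coefficients a \emph{code}. Changing the root conjugates the tuple, so a code $x$ determines an orbit $O(x)$ of size at most $m$ under inner automorphisms.

Let $\theta'(x;y)$ say that $\theta(s;t)$ holds for some $s\in O(x)$ and $t\in O(y)$. This relation is definable in the pair and invariant under $\Aut(F)$, so it is definable in $F$. Let $y_\eta$ be a code for $t_\eta$. Since inner automorphisms preserve $\theta$, we have $\theta'(x;y_\eta)$ if and only if $\theta(s;t_\eta)$ for some $s\in O(x)$. Thus consistent sets remain consistent, and chains of size $m(k-1)+1$ are inconsistent.
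\end{proof}

\subsection{Pseudo classically closed fields}

A field is \emph{classical} if it is elementarily equivalent to $\mathbb R$ or to a finite extension of some $\QQ_p$. Its ordering or $p$-adic valuation is definable, and we give it the corresponding topology.

\begin{fact}\label{fact:classical}
Let $L$ be classical and let $F$ be a subfield.
\begin{enumerate}
\item $L$ is NIP, and $G(L)$ is finitely generated.
\item If $F$ is relatively algebraically closed in $L$, then $F\preceq L$ and the restriction $G(L)\to G(F)$ is an isomorphism.
\item If $F\cap\QQ^a$ is dense in $L\cap\QQ^a$, then $\dcl(F)=F^a\cap L$.
\item If $V$ is an absolutely irreducible variety over $F$ and $z\in V(L)$ is generic over $F$, then every $F$-definable set containing $z$ contains a neighborhood of $z$ in $V(L)$.
\item Every field whose absolute Galois group is isomorphic to $G(L)$ is classical.
\end{enumerate}
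\end{fact}

Items (1)--(4) are standard; for the $p$-adic case see \cite{Bel99,vdD84,vdD89,PR84}. Item (5) is the Artin--Schreier theorem in the real case. In the $p$-adic case it is the theorem of Koenigsmann \cite{Koe95} and Efrat \cite{Efr95}, building on work of Neukirch and Pop.

\begin{definition}
A field $K$ satisfies the \emph{local-global principle} for a family $\cX$ of extensions if every absolutely irreducible variety over $K$ with a smooth point in each member of $\cX$ has a $K$-point.

Let $\cF$ be a finite set consisting of $\mathbb R$ or finite extensions of fields $\QQ_p$. An \emph{$\cF$-closure} of $K$ is an algebraic extension which is elementarily equivalent to a member of $\cF$. We call $K$ \emph{pseudo classically closed} (PCC) if, for some $\cF$, it satisfies the local-global principle for its $\cF$-closures (cf.\ \cite{Pop03,Feh13}). The \emph{localities} of $K$ are its minimal $\cF$-closures, taken up to $K$-isomorphism.
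\end{definition}

The choices $\cF=\emptyset$, $\{\mathbb R\}$ and $\{\QQ_p\}$ give the PAC, PRC and PpC fields. If one $\cF$-closure contains another, the degree is bounded in terms of $\cF$. So every $\cF$-closure contains a minimal one, and the local-global principle holds for the localities alone. There are finitely many localities if and only if there are finitely many $\cF$-closures up to $K$-isomorphism.

\begin{fact}\cite[Section 3]{MR23}\label{fact:approx}
Let $K$ be PCC with finitely many localities $K_1,\dots,K_e$. For every smooth absolutely irreducible variety $V$ over $K$, the set $V(K)$ is dense in $\prod_iV(K_i)$. In particular, $K$ is dense in each $K_i$.
\end{fact}

Curves like those in the next lemma were used by Heinemann and Prestel \cite{HP84}.

\begin{lemma}\label{lem:curve}
Let $F$ satisfy the local-global principle for a family $\cX$ of algebraic extensions, each classical or algebraically closed.
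\begin{enumerate}
\item Let $f,g\in F[X]$ be nonconstant and squarefree, and let $fg$ have a root in every member of $\cX$. Then $f(x)g(y)=\varepsilon$ has a solution in $F$ for each $\varepsilon\in F^\times$.
\item If $\cX$ is finite, then every classical algebraic extension $L$ of $F$ contains a conjugate of a member of $\cX$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The curve is absolutely irreducible, by Eisenstein's criterion for the reversed polynomial in $x$ at a root of $g$. Suppose that $f$, say, has a root in a classical $L\in\cX$. For large $y\in L$, the equation $f(x)=\varepsilon/g(y)$ has a simple root in $L$. So the curve has a smooth point in every member of $\cX$.

(2) Otherwise each member of $\cX$ has a finite subextension which does not embed in $L$. Hence there is a nonconstant squarefree $g\in F[X]$ with a root in every member of $\cX$ and none in $L$. The values of $g$ on $L$ are bounded away from $0$, since this is a first-order property of local fields. As $L/F$ is algebraic, $F^\times$ contains elements which are arbitrarily small in $L$. This contradicts (1) with $f=g$.
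\end{proof}

By (2), a field satisfying the local-global principle for finitely many classical algebraic extensions is PCC with finitely many localities, and these do not depend on $\cF$.

\section{Fields with infinitely many localities}\label{sec:infinite}

In this section, we find an infinite Boolean algebra of sets of closures and detect it in the Galois group by cup products. The strong approximation argument in Case 1 is due to Prestel \cite{Pre81}; compare \cite{Feh13} for both cases.

\begin{proposition}\label{prop:infinite}
If a PCC field $K$ has infinitely many localities, then $\SG(K)$ has ATP.
\end{proposition}

\begin{proof}
Let $k/\QQ$ be a finite Galois extension and put $K'=Kk$. By Weil restriction, $K'$ satisfies the local-global principle for the fields $LK'$, where $L$ ranges over the $\cF$-closures of $K$. Applied to conics, this shows that a quaternion algebra $(x,y)$ splits over $K'$ if and only if it splits over every $LK'$.

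We will choose $k$, a field $F\in\{K,K'\}$, a set $\cX$ of extensions of $K'$, an infinite Boolean algebra $\cB$ of subsets of $\cX$, and $u,z\in F^\times$ such that:
\begin{itemize}
\item[(a)] for $x,y\in F^\times$, the algebra $(x,y)$ splits over $K'$ if and only if it splits over every member of $\cX$;
\item[(b)] $(u,z)$ splits over no member of $\cX$;
\item[(c)] for $c\in\{u,z\}$ and $U\in\cB$ there is $c_U\in F^\times$ which lies in $cL^{\times2}$ for $L\in U$ and in $L^{\times2}$ for $L\in\cX\setminus U$.
\end{itemize}

Assume this has been done. Let $\varphi(x;y)$ say that $(x,y)$ splits over $K'$ and $(x,z)$ does not. Square classes of $F$ are homomorphisms $G(F)\to\mathbb Z/2$. The algebra $(x,y)$ splits over $K'$ exactly when the corresponding map $G(K')\to(\mathbb Z/2)^2$ lifts to the group of unipotent upper triangular $3\times3$ matrices over $\FF_2$. Homomorphisms from a fixed open subgroup to a fixed finite group are coded by tuples of bounded sorts. So $\varphi$ is expressed by a formula of $\SG(K)$ with parameters.

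Let $\operatorname{supp}(x)$ be the set of $L\in\cX$ over which $(x,z)$ does not split. By (a) and (c),
\[
\varphi(x;z_{\cX\setminus U})\iff\emptyset\ne\operatorname{supp}(x)\subseteq U.
\]
By (b) and (c), $\operatorname{supp}(u_W)=W$ for $W\in\cB$. Given $n$, choose pairwise disjoint nonempty $W_X\in\cB$, indexed by the antichains $X\subseteq2^{<n}$, and put $U_\eta=\bigcup_{X\ni\eta}W_X$. The formulas $\varphi(x;z_{\cX\setminus U_\eta})$ for $\eta\in X$ are satisfied by $u_{W_X}$. Distinct comparable nodes have disjoint sets $U_\eta$, so their formulas are inconsistent. By compactness, $\SG(K)$ has ATP.

\smallskip\noindent\textbf{Case 1.} \emph{There are infinitely many real closed $\cF$-closures up to $K$-isomorphism.}

Take $k$ totally real with $[\FF k:\FF]$ even for every nonarchimedean $\FF\in\cF$. A high layer of the cyclotomic $\mathbb Z_2$-extension of $\QQ$ will do. Let $F=K$, let $\cX$ be the set of real closures of $K$, and let $u=z=-1$. An extension of even degree of a $p$-adically closed field splits all its quaternion algebras, so (a) holds. Condition (b) is clear.

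Let $\cB$ consist of the sets $\{L\in\cX:a>0\text{ in }L\}$ for $a\in K^\times$. This family is infinite, is closed under complements, and satisfies (c). Given $a,b\in K^\times$, consider the quadric
\[
as_1+bs_2+s_3=ab\,s_4,\qquad s_j=x_j^2+y_j^2.
\]
It is indefinite at every ordering and has eight variables, so it has smooth points in every $\cF$-closure. These are Zariski dense, so it has a $K$-point with all $s_j\ne0$. The element $as_1+bs_2=ab\,s_4-s_3$ is positive at an ordering if both $a$ and $b$ are, and negative otherwise. Thus $\cB$ is closed under intersections.

\smallskip\noindent\textbf{Case 2.} \emph{There are infinitely many other $\cF$-closures up to $K$-isomorphism.}

Take $k$ containing $\sqrt{-1}$ and a dense number subfield of each nonarchimedean $\FF\in\cF$. Let $S$ be the finite set of places of $k$ above the residue characteristics of these fields. Let $F=K'$, and let $\cX$ consist of the fields $LK'$ with $L$ not real closed. The remaining fields $LK'$ are algebraically closed, so (a) holds. Each member of $\cX$ is elementarily equivalent over $k$ to $k_\fq$ for some $\fq\in S$. By weak approximation, choose $u,z\in k^\times$ satisfying (b), and $\varpi\in k$ which is a uniformizer at each $\fq\in S$. For the valuation $v$ of any member of $\cX$, we write $1$ for the least positive value $v(\varpi)$.

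Let $\cB$ consist of the sets $H(a)=\{L\in\cX:v(a)\ge0\}$ for $a\in K'^\times$. The complement of $H(a)$ is $H(1/\varpi a)$, and $H(a)\cap H(b)=H(a^2+\varpi b^2)$. For $U=H(a)$, condition (c) holds with $c_U=(c+t)/(1+t)$, where $t=(\varpi a^2)^n$ and $n$ is large.

It remains to see that $\cB$ is infinite. By Fact \ref{fact:classical}(3), $\Aut(LK'/K')$ is trivial, so $\Aut(LK'/K)$ is finite. As $L$ is the fixed field of one of its subgroups, $\cX$ has infinitely many members up to $K'$-isomorphism. So it suffices to show that a member of $\cX$ is determined by the restriction of its valuation to $K'$.

Fix $a\in K'^\times$ and $n\ge2$. Choose distinct $c_1,\dots,c_m\in k^\times$ meeting every class of $k_\fq^\times/k_\fq^{\times n}$ for every $\fq\in S$. Then $f(X)=\prod_j(aX^n-c_j)$ has a root in each member of $\cX$. For any $r$, Lemma \ref{lem:curve}(1) gives $x,y\in K'$ with $f(x)(1+\varpi y^2)=\varpi^{mr}$. Since $v(1+\varpi y^2)\le0$, for each $v$ there is $j$ with $v(ax^n-c_j)\ge r$. If $r$ is large, then $a$ is an $n$-th power in a member of $\cX$ inducing $v$ exactly when $c_j$ is an $n$-th power in $k_\fq$, where $\fq$ lies below $v$. Hence members of $\cX$ inducing the same valuation induce the same power predicates on $K'$. By quantifier elimination \cite{PR84}, they are $K'$-isomorphic.
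\end{proof}

\section{Amalgamation of types}\label{sec:amalg}

\textbf{Until the end of Section \ref{sec:kim}, unless stated otherwise, $K$ is a PCC field with finitely many localities $K_1,\dots,K_e\subseteq K^a$.} Let $\MM_0=(K^a;K,K_1,\dots,K_e)$, with constants for all elements. Let
\[
\MM=(\Omega;\KK,\LL_1,\dots,\LL_e)
\]
be a monster model of its theory, and put $G=G(\KK)$ and $\bS=\SG(\KK)$. Taking $\MM$ special, we may assume that $\KK$, $\LL_i$, $\bS$ and $(\Omega,\KK)$ are monster models of their own theories. We write $\tp$ and $\tp_i$ for types in the pure fields $\KK$ and $\LL_i$, and $\tp_\bS$ for types in $\bS$. The structure $\MM$ is only auxiliary, and we do not claim that it is tame.

The local-global principle and Fact \ref{fact:approx} are first-order statements about $\MM_0$, so they hold for $\KK$ and the $\LL_i$. For $K\subseteq F\subseteq\LL_i$, put $F^{(i)}=F^a\cap\LL_i$. Let $G_i=G(\KK^{(i)})\le G$. By Fact \ref{fact:classical}(2), the restrictions $G(\LL_i)\to G_i\to G(K_i)$ are isomorphisms, and we identify these groups. Since $K$ is dense in $K_i$, the group $\Aut(K_i/K)$ is trivial, so $K_i$ is the definable closure of $K$ in $\LL_i$. By Fact \ref{fact:classical}(3),
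\begin{equation}\label{eq:rigid}
F^{(i)}\text{ is the definable closure of $F$ in $\LL_i$, and }\Aut(F^{(i)}/F)=1.
\end{equation}

A \emph{closed field} is a small, relatively algebraically closed subfield of $\KK$ containing $K$. Let $\cA$ be the group of automorphisms $\alpha$ of $G$ with $\alpha(\sigma)|_{K^a}=\sigma|_{K^a}$ for all $\sigma$. Equivalently, $\cA=\Aut(\bS/\SG(K))$.

\subsection{Equivariant embeddings}

\begin{lemma}\label{lem:conj}
For $\alpha\in\cA$, the group $\alpha(G_i)$ is conjugate to $G_i$ in $G$. Consequently, tuples of $\KK$ with the same type over $K$ in $\KK$ have the same type over $K$ in each $\LL_i$.
\end{lemma}

\begin{proof}
The fixed field of $\alpha(G_i)$ is classical by Fact \ref{fact:classical}(5). The field $\KK$ satisfies the local-global principle for $\KK^{(1)},\dots,\KK^{(e)}$. So Lemma \ref{lem:curve}(2) gives $j$ and $g\in G$ with $\alpha(G_i)\subseteq gG_jg^{-1}$. Restricting to $K^a$, we get $gK_j\subseteq K_i$. By minimality, $j=i$ and $gK_i=K_i$. Thus both groups restrict onto $G(K_i)$, and restriction is injective on the larger one. Hence they are equal.

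An automorphism of $\KK$ over $K$ extends to an automorphism $h$ of $\KK^a$ over $K^a$, and conjugation by $h$ belongs to $\cA$. So $h(\KK^{(i)})=g\KK^{(i)}$ for some $g\in G$. Then $g^{-1}h$ is an automorphism of $\KK^{(i)}\preceq\LL_i$ which agrees with $h$ on $\KK$.
\end{proof}

Let $A$ be a closed field. A \emph{$G$-field over $A$} is a small field $N\supseteq A^a$ with an action of $G$ by automorphisms, which has open stabilizers and extends the action on $A^a$. Write $N^{(i)}$ for the fixed field of $G_i$. By Galois descent, $N=N^{(i)}\otimes_{K_i}K^a$. The following is a version with localities of the embedding lemma for PAC fields \cite[Lemma 20.2.2]{FJ}.

\begin{lemma}\label{lem:embed}
Let $N$ be a $G$-field over $A$, and for each $i$ let $u_i:N^{(i)}\to\LL_i$ be a field embedding over $A^{(i)}$. Then there is a $G$-equivariant $A^a$-embedding $\iota:N\to\KK^a$ such that $\tp_i(\iota(N^{(i)})/A)=\tp_i(u_i(N^{(i)})/A)$ for all $i$.
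\end{lemma}

\begin{proof}
Choose a closed field $B\supseteq A$ such that the action on $N$ factors through $G(B)$. The ring $D=N\otimes_{A^a}B^a$ is a domain on which $G(B)$ acts diagonally. Let $R$ be its ring of invariants. By Galois descent, $R\otimes_BB^a=D$. So each finitely generated $B$-subalgebra of $R$ is the coordinate ring of an absolutely irreducible variety. Taking $G_i$-invariants in $D$ gives
\[
R\otimes_BB^{(i)}=N^{(i)}\otimes_{A^{(i)}}B^{(i)}.
\]

Since $A^{(i)}\preceq\LL_i$, we may move $u_i$ by an automorphism of $\LL_i$ over $A^{(i)}$ so that the type of its image over $B^{(i)}$ is a coheir over $A^{(i)}$. The image is then linearly disjoint from $B^{(i)}$ over $A^{(i)}$. Hence $u_i$ extends to an injective $B^{(i)}$-homomorphism $R\otimes_BB^{(i)}\to\LL_i$. Let $r_i$ be its restriction to $R$.

We claim that there is a $B$-homomorphism $r:R\to\KK$ with $\tp_i(r(R)/B^{(i)})=\tp_i(r_i(R)/B^{(i)})$ for all $i$. By saturation, it suffices to treat a finitely generated subalgebra $B[V]$ and one formula from each of these types. The map $r_i$ defines a point of $V(\LL_i)$ which is generic over $B^{(i)}$, and hence smooth. By Fact \ref{fact:classical}(4), the chosen formula holds on a neighborhood of this point. Fact \ref{fact:approx} gives a point of $V(\KK)$ in all these neighborhoods, which proves the claim.

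The map $r\otimes\mathrm{id}:D\to\KK^a$ is equivariant. Let $\iota$ be its restriction to the field $N$. The assertion about types holds because $N^{(i)}\subseteq R\otimes_BB^{(i)}$.
\end{proof}

Let $\alpha\in\cA$. An \emph{$\alpha$-embedding} of a closed field $A$ is a $K^a$-embedding $f:A^a\to\KK^a$ with $f(\sigma x)=\alpha(\sigma)f(x)$ for all $\sigma\in G$ and $x\in A^a$. In this case $f(A)=f(A^a)\cap\KK$ is closed, $f^{-1}$ is an $\alpha^{-1}$-embedding of $f(A)$, and $\mathcal Sf$ agrees with $\alpha$ on $\SG(A)$. The identity of $K^a$ is always an $\alpha$-embedding.

\begin{lemma}\label{lem:types}
Let $f$ be an $\alpha$-embedding of $A$.
\begin{enumerate}
\item $f$ extends to an $\alpha$-embedding of any closed field $A'\supseteq A$.
\item $f|_A$ is elementary in $\KK$, and $f$ is elementary in $(\Omega,\KK)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Put $B=f(A)$. Let $\sigma\in G$ act on $N=A'^a$ as $\alpha^{-1}(\sigma)$. Identifying $A^a$ with $B^a$ by $f$ makes $N$ a $G$-field over $B$. By Lemma \ref{lem:conj}, $N^{(i)}$ is a conjugate of $A'^{(i)}$, so it is classical. The subfield $B^{(i)}=N^{(i)}\cap B^a$ is relatively algebraically closed in it, and hence elementary. By saturation, $N^{(i)}$ embeds in $\LL_i$ over $B^{(i)}$. Lemma \ref{lem:embed} now gives the extension.

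(2) By (1) for $\alpha$ and $\alpha^{-1}$, the restrictions of $\alpha$-embeddings form a back-and-forth system in $\KK$. So $f|_A$ extends to an automorphism of $\KK$. Since $\KK$ and $A^a$ are linearly disjoint over $A$, this automorphism and $f$ have a common extension to $\Omega$.
\end{proof}

\subsection{The amalgamation theorem}

The next lemma lets us glue Galois actions. Lemmas of this kind for two fields are used in \cite{Cha19}.

\begin{lemma}\label{lem:glue}
Let $E\subseteq A_j\subseteq B$ $(j\in J)$ and $C\supseteq E$ be algebraically closed subfields of a field. Suppose that $A_j\cap A_l=E$ for $j\ne l$, and that $C$ is independent from $B$ over $E$. Put $P=BC$ and $P_j=B(A_jC)^a$. Then the composite of the $P_j$ is their tensor product over $P$.
\end{lemma}

\begin{proof}
Each $P_j$ is Galois over $P$. So it suffices to show that if $x$ lies in $P_j$ and in the composite of the $P_l$ with $l\ne j$, then $x\in P$. Choose a finite part $t=(t_1,\dots,t_n)$ of a transcendence basis of $C/E$ such that $x$ lies in $B\cdot A_j(t)^a$ and in a composite of finitely many fields $B\cdot A_l(t)^a$ with $l\ne j$.

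Consider the normalization of $\mathbb A^n_B$ in $B(t,x)$. A finite extension of $A_l(t)$ is unramified outside a hypersurface defined over $A_l$, and the components of this hypersurface are defined over $A_l$. The same is true for $A_j$. Hence every prime divisor of $\mathbb A^n_B$ which ramifies in $B(t,x)$ is defined over $A_j$ and over some $A_l$ with $l\ne j$. It is therefore defined over $E$.

By purity of the branch locus \cite[X.3.1]{SGA1}, the normalization is \'etale over $U_B$ for some nonempty open $U\subseteq\mathbb A^n_E$. In characteristic zero, finite \'etale covers of $U_B$ descend to $U$ \cite[XIII.4.6]{SGA1}. Thus $x\in B\cdot E(t)^a\subseteq P$.
\end{proof}

\begin{theorem}\label{thm:amalg}
Let $E$, $C$ and $A_j$ $(j\in J)$ be closed fields, with $J$ small, $E\subseteq C$, $E\subseteq A_j$, and $A_j\cap A_l=E$ for $j\ne l$. Let $f_j:C^a\to\KK^a$ be $E^a$-embeddings such that $C_j=f_j(C)$ is closed and independent from $A_j$ over $E$. Suppose that
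\begin{itemize}
\item[(G)] $\bigcup_j\tp_\bS\big(\mathcal Sf_j(\SG(C))/\SG(A_j)\big)$ is consistent;
\item[(L)] for each $i\le e$, $\bigcup_j\tp_i(f_j(C)/A_j)$ is consistent.
\end{itemize}
Then $\bigcup_j\tp(f_j(C)/A_j)$ has a realization $C'$ in $\KK$.

Moreover, let $B$ be a closed field containing all $A_j$, and for each $i$ let $v_i:C\to\LL_i$ be a realization of the type in {\rm(L)} which is independent from $B$ over $E$. Then we can take $C'$ with $\tp_i(C'/B)=\tp_i(v_i(C)/B)$ for all $i$.
\end{theorem}

\begin{proof}
Fix $B$. We first check that maps $v_i$ as in the statement exist. Let $t$ be a transcendence basis of $C/E$. The types in (L) agree over $E$, and by \eqref{eq:rigid}, $f_j(C)$ is definable over $Ef_j(t)$ in $\LL_i$. So it suffices to realize $\bigcup_j\tp_i(f_j(t)/A_j)$ by a tuple which is algebraically independent over $B$. By Fact \ref{fact:classical}(4), each formula in this union can be replaced by one defining its interior. A finite conjunction then defines a nonempty open set, and such a set lies in no finite union of hypersurfaces. Compactness gives $v_i$.

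\smallskip\noindent\emph{Step 1: a $G$-field over $B$.}
By (G), there are $\alpha_j\in\Aut(\bS/\SG(A_j))\subseteq\cA$ such that the map $\alpha_j\circ\mathcal Sf_j$ on $\SG(C)$ does not depend on $j$.

In an auxiliary algebraically closed field containing $B^a$, take a copy of $C^a$ over $E^a$ which is independent from $B^a$ over $E^a$. From now on, $C^a$ denotes this copy. Put $N_j=(A_jC)^a$, and let $D_j$ be the closed field generated by $A_j$ and $C_j$. By independence, $\mathrm{id}_{A_j^a}\cup f_j$ extends to an isomorphism $\theta_j:N_j\to D_j^a$. Let $G$ act on $N_j$ by
\[
\sigma\cdot x=\theta_j^{-1}\big(\alpha_j^{-1}(\sigma)\,\theta_j(x)\big).
\]
On $A_j^a$ this is the usual action, since $\alpha_j$ fixes $\SG(A_j)$. On $C^a$ it does not depend on $j$. Indeed, if $\tau$ is an automorphism of a finite Galois extension of $C$, then the set of $\sigma$ acting on that extension as $\tau$ is the coset $\alpha_j(\mathcal Sf_j(\tau))$.

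The fields $B^a$ and $N_j$ are linearly disjoint over $A_j^a$. So $G$ acts on $P_j=B^aN_j$, and these actions agree on $P=B^aC^a$. The minimal polynomial over $\KK$ of an element of $A_j^a\cap A_l^a$ has coefficients in $A_j\cap A_l$, so $A_j^a\cap A_l^a=E^a$ for $j\ne l$. By Lemma \ref{lem:glue}, the composite $N$ of the $P_j$ is their tensor product over $P$. Hence the actions extend to $N$, which becomes a $G$-field over $B$.

\smallskip\noindent\emph{Step 2: local embeddings.}
Fix $i$. By Lemma \ref{lem:conj}, $\alpha_j^{-1}(G_i)=g_jG_ig_j^{-1}$ for some $g_j\in G$. Thus $\theta_j(N_j^{(i)})=g_jD_j^{(i)}$. By the choice of $v_i$, the map $\mathrm{id}_{A_j}\cup v_if_j^{-1}$ on $A_j\cup C_j$ is elementary in $\LL_i$. It extends to an elementary map $w_j:D_j^{(i)}\to\LL_i$. Put
\[
u_{ij}=w_j\circ g_j^{-1}\circ\theta_j:N_j^{(i)}\to\LL_i.
\]
Its image is relatively algebraically closed in $\LL_i$. Since $g_j$ fixes $\KK$ pointwise, $u_{ij}$ is the identity on $A_j$ and equals $v_i$ on $C$.

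The relative algebraic closure of $A_j$ in $N_j^{(i)}$ is $A_j^{(i)}$. So $u_{ij}$ restricts to an automorphism of $A_j^{(i)}$ over $A_j$, which is the identity by \eqref{eq:rigid}. The relative algebraic closure of $C$ in $N_j^{(i)}$ is the fixed field $C^*$ of $G_i$ in $C^a$, and this field does not depend on $j$. Each $u_{ij}$ maps $C^*$ onto $v_i(C)^{(i)}$ and extends $v_i$. By \eqref{eq:rigid} again, all the $u_{ij}$ agree on $C^*$.

Tensoring with $K^a$ over $K_i$, we obtain $G_i$-equivariant embeddings $N_j\to\LL_i^a$. They are the identity on $A_j^a$ and agree on $C^a$. The image of $C^a$ is independent from $B^a$ over $E^a$. Hence they extend to $B^a$-embeddings $P_j\to\LL_i^a$ which agree on $P$. By Lemma \ref{lem:glue}, these combine to a $G_i$-equivariant $B^a$-embedding $N\to\LL_i^a$. Its restriction to the fixed field is an embedding $u_i:N^{(i)}\to\LL_i$ over $B^{(i)}$ which extends $v_i$.

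\smallskip\noindent\emph{Step 3: the realization.}
Lemma \ref{lem:embed} gives an equivariant $B^a$-embedding $\iota:N\to\KK^a$. Put $C'=\iota(C)$; then $\tp_i(C'/B)=\tp_i(v_i(C)/B)$. By the definition of the action, $\iota\theta_j^{-1}$ is an $\alpha_j$-embedding of $D_j$. It fixes $A_j$ and sends $f_j(c)$ to $\iota(c)$ for $c\in C$. By Lemma \ref{lem:types}(2), $C'$ realizes $\tp(f_j(C)/A_j)$ for every $j$.
\end{proof}

\section{Preservation of NATP and NCTP}\label{sec:main}

We can now prove the Main Theorem. We work with an arbitrary tuple of free variables, so no one-variable theorem is needed. The way we obtain an independent realization is related to Kim's $n$-variable theorem \cite{Kim26}.

\begin{theorem}\label{thm:main}
Let $K$ be any PCC field. Then $K$ has ATP if and only if $\SG(K)$ has ATP, and $K$ has CTP if and only if $\SG(K)$ has CTP. If $K$ has infinitely many localities, then both structures have both properties.
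\end{theorem}

\begin{proof}
By Lemma \ref{lem:easy} and Proposition \ref{prop:infinite}, we may assume that $K$ has finitely many localities, and only the implications from $K$ to $\SG(K)$ remain.

Fix one of the two properties. Call a finite subset of a tree \emph{admissible} if it is an antichain in the case of ATP, or a descending comb in the case of CTP. Suppose that $\varphi(x;y)$ witnesses the property in $\KK$ and that $\bS$ does not have it. No $\LL_i$ has it either, since $\LL_i$ is NIP. In this proof, indiscernibility refers to $\MM$.

\begin{claim}\label{claim:tree}
There are a closed field $E$ and a witness $(a_\eta)_{\eta\in\omega^{\le\kappa}}$ for $\varphi$, where $\kappa=(2^{|E|})^+$, with the following properties. Let $A_\eta$ be the closed field generated by $E$ and $a_\eta$.
\begin{itemize}
\item[(a)] There are enumerations $Y_\eta$ of $A_\eta^a$ such that $(a_\eta Y_\eta)_\eta$ is strongly indiscernible over $E^a$.
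\item[(b)] The fields $A_\eta$ along any descending comb are independent over $E$.
\item[(c)] $A_\eta\cap A_\nu=E$ whenever $\eta\lhd\nu$.
\end{itemize}
\end{claim}

\begin{proof}
Start with a strongly indiscernible witness $(a'_\eta)$ indexed by $\omega^{<\omega+\omega}$. Let $E$ be the closed field generated by the $a'_{0^n\coc1}$ for $n<\omega$. Put $a_\eta=a'_{0^\omega\coc\eta}$ for $\eta\in\omega^{<\omega}$. This tree is strongly indiscernible over the generators of $E$.

The sequence $(a'_{0^\beta\coc1})_{\beta<\omega+\omega}$ is indiscernible. In a stable theory, the tail of an indiscernible sequence is independent over an infinite initial segment. Applying this in $\Omega$, we see that $(a_{0^n\coc1})_{n<\omega}$ is independent over $E$. By strong indiscernibility, (b) follows.

Condition (b) is type-definable over $E$. So by Fact \ref{fact:trees}(2), we may assume that $(a_\eta)$ is strongly indiscernible over $E^a$. Enumerate $A_\emptyset^a$, and transport the enumeration to each $A_\eta^a$ by an automorphism of $\MM$ over $E^a$. Applying Fact \ref{fact:trees}(2) again and stretching the tree by compactness gives (a), and preserves (b).

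For (c), suppose that two coordinates satisfy $Y_\eta(\beta)=Y_\nu(\gamma)\in\KK$ for some $\eta\lhd\nu$. Then this holds for all $\eta\lhd\nu$. Therefore
\[
Y_\emptyset(\beta)=Y_{\langle1\rangle}(\gamma)=Y_{\langle0,1\rangle}(\gamma)\in A_{\langle1\rangle}\cap A_{\langle0,1\rangle}.
\]
This intersection is $E$ by (b). By (a), $Y_\eta(\beta)\in E$ for every $\eta$.
\end{proof}

Let $Z=2^\kappa$ in the case of ATP, and $Z=\{0^\beta\coc1:\beta<\kappa\}$ in the case of CTP. Choose $c\in\KK$ satisfying $\varphi(x;a_\eta)$ for all $\eta\in Z$. Let $C$ be the closed field generated by $E$ and $c$. Color $\eta\in Z$ by the type of $Y_\eta$ over $C^a$ in $\MM$. There are at most $2^{|E|}$ colors. By Fact \ref{fact:trees}(3) for ATP, and by the pigeonhole principle for CTP, there is a monochromatic $Z'\subseteq Z$ containing a copy of every admissible subset of $2^{<\omega}$.

Let $p(X,Y)$ be the common type in $\MM$ of $(C^a,Y_\eta)$ for $\eta\in Z'$. The set $Z'$ contains arbitrarily long descending combs. So by (b) and \eqref{eq:weight}, $C$ is independent from $A_\eta$ over $E$ for some $\eta\in Z'$, and hence for all of them. Moreover, by (a),
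\begin{equation}\label{eq:cons}
\bigcup_{\eta\in W}p(X,Y_\eta)\text{ is consistent for every admissible }W\subseteq2^{<\omega}.
\end{equation}

For $j<\omega$, let $f_j$ map $C^a$ to a realization of $p(X,Y_{0^j})$. We apply Theorem \ref{thm:amalg} to these maps and the fields $A_{0^j}$. The hypotheses on intersections and independence have just been checked.

To check (G), take a formula $\theta(s;t)$ of $\bS$ which holds of a tuple from $\SG(C)$ and a tuple $t_\eta$ from $\SG(A_\eta)$, where $\eta\in Z'$. These tuples are given by definable functions of $C^a$ and $Y_\eta$. The same functions define $t_\eta$ for every node $\eta$. By \eqref{eq:cons}, $\{\theta(s;t_\eta):\eta\in W\}$ is consistent for each admissible $W\subseteq2^{<\omega}$. If $\{\theta(s;t_{0^j}):j<\omega\}$ were inconsistent, then by (a) all chains of some fixed size would be inconsistent. Then $\bS$ would have the property. So (G) holds. The same argument in $\LL_i$ proves (L).

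Theorem \ref{thm:amalg} now gives $c'\in\KK$ satisfying $\varphi(x;a_{0^j})$ for all $j<\omega$. This is a contradiction, since these nodes form an infinite chain.
\end{proof}

\section{Kim-independence}\label{sec:kim}

In this section, we compute Kim-independence without any assumption on $\SG(K)$. We define it by coheirs, as in \cite{Mut,Ram26}.

\begin{definition}
Let $M$ be a model of a complete theory and let $p(X,Y)=\tp(A,B/M)$. We write $A\kind{M}B$ if $\bigcup_jp(X,B_j)$ is consistent for every Morley sequence $(B_j)_{j<\omega}$ over $M$ of a global coheir of $\tp(B/M)$.
\end{definition}

A global $M$-invariant type $q$ is \emph{strictly invariant} if $\tp(D/Mb)$ does not fork over $M$ whenever $D\supseteq M$ and $b\models q|_D$.

\begin{fact}\cite{CK12}\label{fact:CK}
Over a model $M$ of an NTP$_2$ theory, forking equals dividing, and every type has a strictly invariant global extension. If $\chi(x,b)$ divides over $M$, then it is inconsistent along every Morley sequence of every strictly invariant extension of $\tp(b/M)$.
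\end{fact}

Any small $M\preceq\KK$ satisfies the local-global principle for the fields $M^a\cap\LL_i$. So $K$ may be any model of its theory, and it suffices to work over $K$.

\begin{theorem}\label{thm:kim}
For closed fields $A$ and $B$, we have $A\kind{K}B$ in $\KK$ if and only if
\begin{enumerate}
\item $A$ and $B$ are independent over $K$;
\item for each $i$, $\tp_i(A/K_iB)$ does not fork over $K_i$;
\item $\SG(A)\kind{\SG(K)}\SG(B)$ in $\bS$.
\end{enumerate}
\end{theorem}

\begin{proof}
A coheir Morley sequence in $\MM$ over $\MM_0$ induces coheir Morley sequences in $\KK$, $\LL_i$ and $\bS$. Morley sequences of invariant types over a model of a theory of fields are algebraically independent over it. By Lemma \ref{lem:conj}, conditions (1)--(3) are invariant under $\Aut(\KK/K)$.

Assume (1)--(3). A coheir of $\tp(B/K)$ is the average type of an ultrafilter on tuples from $K$. After applying an automorphism of $\KK$ over $K$, we may assume that $B$ realizes its average type over $\MM_0$ in $\MM$. Extend the global average type to a coheir of the type of $B^a$ in $\MM$, and let $(B_j^a)_{j<\omega}$ be a Morley sequence. Let $f_j$ be the restriction to $A^a$ of an automorphism of $\MM$ taking $B^a$ to $B_j^a$. The fields $B_j$ pairwise intersect in $K$. Condition (1) gives the independence required in Theorem \ref{thm:amalg}, while (2) gives (L) and (3) gives (G). That theorem shows that $A\kind{K}B$.

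Conversely, assume $A\kind{K}B$. Condition (1) follows from \eqref{eq:weight}, applied to finite tuples of $A$ and any coheir Morley sequence.

\smallskip\noindent\emph{Proof of (2).}
We adapt the construction of strictly invariant types in \cite{CK12}. Fix $i$. Let $\xi(y)$ be a conjunction of a formula of $\tp(B/K)$ and one of $\tp_i(B/K)$. Let $\chi(x,B)$ divide over $K_i$ in $\LL_i$, and let $d\in\LL_i$. We claim that some tuple $b$ from $K$ satisfies $\xi(b)\wedge\neg\chi(d,b)$.

Suppose not. Then for any $b_0,\dots,b_n\in\xi(K)$, the formula $\bigwedge_j\chi(x,b_j)$ has a solution in $\LL_i$, and hence in $K_i$. Since $\MM_0\preceq\MM$, such conjunctions are consistent also for $b_0,\dots,b_n\in\xi(\KK)$. On the other hand, Fact \ref{fact:CK} gives a sequence of realizations of $\tp_i(B/K)$, independent over $K$, along which $\chi$ is inconsistent. Apply the last part of Theorem \ref{thm:amalg} repeatedly, with $J$ a singleton and $A_j=E=K$. This produces realizations of $\tp(B/K)$ in $\KK$ which have the same joint type in $\LL_i$ as that sequence. This is a contradiction, and the claim follows.

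Finite disjunctions of dividing formulas divide. So the sets of tuples from $K$ defined by $\xi(y)\wedge\neg\chi(d,y)$ have the finite intersection property. Take an ultrafilter containing them. Its average type in $\LL_i$ is a strictly invariant extension of $\tp_i(B/K_i)$. Let $(B_j)$ be a Morley sequence of its average type in $\MM$. By assumption, there is $A'$ with $A'B_j\equiv_KAB$ in $\KK$ for all $j$. By Lemma \ref{lem:conj}, the same holds in $\LL_i$. Now Fact \ref{fact:CK} gives (2).

\smallskip\noindent\emph{Proof of (3).}
Let $r$ be a global coheir of $\tp_\bS(\SG(B)/\SG(K))$. Let $\Sigma(Y)$ be the type of $B^a$ over $K^a$ in the pair $(\Omega,\KK)$. Let $S(Y)$ be a tuple of definable functions such that $S(B^a)$ enumerates $\SG(B)$. We claim that $\Sigma(Y)\cup r(S(Y))$ is finitely satisfiable in $K^a$.

Take a finite subtuple $s(Y)$ of $S(Y)$, and $\theta(Y)\in\Sigma$ implying that $s(Y)$ is defined. Every realization of $\tp_\bS(s(B^a)/\SG(K))$ has the form $\alpha(s(B^a))$ with $\alpha\in\cA$. By Lemma \ref{lem:types}, it equals $s(f(B^a))$ for an $\alpha$-embedding $f$, and $f(B^a)\models\Sigma$. By saturation, some formula $\zeta$ of this type has all its solutions in the definable set $\{s(Y):\theta(Y)\}$. Any formula of $r$ in these variables has a common solution with $\zeta$ in $\SG(K)$. Since $\MM_0\preceq\MM$, this solution is $s(Y)$ for some $Y$ from $K^a$ satisfying $\theta$. This proves the claim.

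So there is a coheir Morley sequence $(Y_j)$ in $\MM$ of realizations of $\Sigma$ such that $(S(Y_j))$ is a Morley sequence of $r$. Let $B_j\subseteq Y_j$ correspond to $B$. By assumption, there is $A'$ with $A'B_j\equiv_KAB$ in $\KK$ for all $j$. As in Lemma \ref{lem:types}(2), there are automorphisms $h_j$ of $(\Omega,\KK)$ taking $A$ to $A'$ and $B^a$ to $Y_j$. They all agree on $A$, so a finite tuple $s$ from $\SG(A)$ has only finitely many images under them. One image occurs for infinitely many $j$. Hence $\tp_\bS(s/\SG(B))$ is consistent along an infinite subsequence of $(S(Y_j))$. Indiscernibility and compactness give (3).
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Galois groups with the embedding property}

A profinite group $H$ has the \emph{embedding property} if, for every epimorphism $\Gamma\to\Delta$ with $\Gamma$ a finite quotient of $H$, every epimorphism $H\to\Delta$ lifts to an epimorphism $H\to\Gamma$. Chatzidakis \cite{Cha98} proved that the complete system of such a group is $\omega$-stable. So Theorem \ref{thm:main} answers \cite[Question 4.22]{AKL23}.

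\begin{corollary}
A PCC field whose absolute Galois group has the embedding property is NCTP, and hence NATP.
\end{corollary}

\subsection{Hilbertian fields}

We now determine which Hilbertian PCC fields are NATP. Lemma \ref{lem:free} below is of the kind proved by Fried and V\"olklein \cite{FV94} and by Pop \cite{Pop96}. We derive the form we need from a theorem of Koll\'ar. Recall that a field is \emph{large} if every curve with a smooth rational point has infinitely many. PCC fields are large, by the local-global principle.

\begin{fact}\cite[Corollary 1.2, Remark 1.3]{Kol00}\label{fact:kollar}
Let $K$ be large, let $U$ be an open subset of a smooth projective geometrically rationally connected variety over $K$, and let $u_0\in U(K)$. There are an open neighborhood $V\subseteq\mathbb A^1_K$ of $0$ and a $K$-morphism $f:V\to U$ with $f(0)=u_0$ such that $\pi_1(V)\to\pi_1(U)$ is onto.
\end{fact}

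\begin{lemma}\label{lem:free}
Let $K$ be a Hilbertian PCC field with localities $K_1,\dots,K_e$. Let $\pi:G(K)\to\Delta$ and $\rho:\Gamma\to\Delta$ be epimorphisms with $\Gamma$ finite, and let $\beta_i:G(K_i)\to\Gamma$ lift $\pi|_{G(K_i)}$. Then $\pi$ lifts to an epimorphism $\psi:G(K)\to\Gamma$ such that $\psi|_{G(K_i)}$ is conjugate to $\beta_i$ for each $i$.
\end{lemma}

\begin{proof}
Let $F$ be the fixed field of $\ker\pi$. Let $W$ be the open subset of $\mathbb A_F^{|\Gamma|}$ on which the coordinates are distinct. The group $\Gamma$ acts freely on $W$, by the regular permutation of the coordinates and through $\Delta$ on $F$. The quotient $U=W/\Gamma$ is a smooth, absolutely irreducible, geometrically unirational variety over $K$.

For $L\supseteq K$, the fiber over $u\in U(L)$ gives a lift $\psi_u:G(L)\to\Gamma$ of $\pi$, defined up to conjugation by $\ker\rho$. Every lift arises in this way, because the corresponding twist of affine space is affine space by Hilbert's Theorem 90. If $L$ is classical, the class of $\psi_u$ is locally constant in $u$. So Fact \ref{fact:approx} gives $u_0\in U(K)$ with $\psi_{u_0}|_{G(K_i)}$ conjugate to $\beta_i$ for all $i$. Take $f:V\to U$ as in Fact \ref{fact:kollar}. The pullback of $W$ to $V$ is connected.

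Let $g\in\QQ[s]$ be nonconstant and squarefree, with no root in any $K_i$; a suitable cyclotomic polynomial will do. Choose $\varepsilon\in K^\times$ small in every $K_i$, so that $\varepsilon/g(s)$ is close to $0$ in every $K_i$ for all $s\in K$. The branch points of $s\mapsto\varepsilon/g(s)$ are $0$ and the points $\varepsilon/g(s_0)$ with $g'(s_0)=0$. For all but finitely many $\varepsilon$ they lie in $V$, where our cover is unramified. Two covers of $\mathbb P^1$ with disjoint branch loci are geometrically linearly disjoint, so the pullback to the $s$-line is still connected. Since $K$ is Hilbertian, some $s\in K$ has a connected fiber. Then $\psi=\psi_{f(\varepsilon/g(s))}$ is as required.
\end{proof}

The next argument follows the one in \cite{Cha98} for groups with the embedding property.

\begin{proposition}\label{prop:stable}
If $K$ is a Hilbertian PCC field with finitely many localities, then $\SG(K)$ is stable.
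\end{proposition}

\begin{proof}
Use the notation of Section \ref{sec:amalg}. For fixed $\rho$ and $\beta_i$, Lemma \ref{lem:free} is a first-order statement about $\MM_0$. So it holds for $G$ and the $G_i$.

Let $H$ be a profinite group with a small complete system. Call epimorphisms $\pi,\pi':G\to H$ \emph{similar} if their restrictions to each $G_i$ are conjugate in $H$. Such a pair induces an isomorphism between two subsystems of $\bS$. We show that these isomorphisms form a back-and-forth system, and are therefore elementary.

Let $N$ be an open normal subgroup of $G$, and put $\Gamma=G/N$ and $\Delta=G/(N\ker\pi)$. Then $\pi$ and the quotient map give an epimorphism $\pi_1:G\to H_1=H\times_\Delta\Gamma$. The restriction $\pi_1|_{G_i}$ is conjugate in $H_1$ to $(\pi'|_{G_i},\beta_i)$ for some $\beta_i:G_i\to\Gamma$. Let $\bar H$ be a finite quotient of $H$ through which $H\to\Delta$ factors. Lemma \ref{lem:free} gives $\psi:G\to\Gamma$ such that $(\pi',\psi)$ maps $G$ onto $\bar H\times_\Delta\Gamma$, with restriction to $G_i$ conjugate there to $(\pi'|_{G_i},\beta_i)$. By saturation of $\MM$, a single $\psi$ works for all $\bar H$. By compactness of $H_1$, the map $(\pi',\psi):G\to H_1$ is onto and similar to $\pi_1$. This proves the extension property, and the situation is symmetric in $\pi$ and $\pi'$.

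Now let $S$ be the subsystem given by $\pi$. The type over $S$ of an element of $G/N$ is determined by the quotient $\Delta$ of $H$, the finite group $\Gamma\to\Delta$ with its distinguished element, and the homomorphisms $G_i\to\Gamma$. Since each $G_i$ is finitely generated, there are at most $|S|+\aleph_0$ such types.
\end{proof}

\begin{theorem}\label{thm:hilb}
For a Hilbertian PCC field $K$, the following are equivalent:
\begin{enumerate}
\item $K$ is NATP.
\item $K$ is NCTP.
\item $K$ has finitely many localities.
\end{enumerate}
If these hold and $K$ has at least one locality, then $K$ has TP$_2$ and SOP.
\end{theorem}

\begin{proof}
The equivalence follows from Theorem \ref{thm:main} and Proposition \ref{prop:stable}. Assume (3) and $e\ge1$. By Lemma \ref{lem:conj}, the trace on $\KK$ of the ordering or valuation ring of $\LL_1$ is invariant under $\Aut(\KK/K)$. It is definable in $\MM$, and hence in $\KK$. This gives SOP.

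Since $K$ is Hilbertian, $K^\times/K^{\times2}$ is infinite, while each $K_i^\times/K_i^{\times2}$ is finite. So there are $z_m\in K^\times$ $(m<\omega)$, in distinct square classes, which are squares in every $K_i$. Choose distinct $y_n\in K$ $(n<\omega)$, and let $\varphi(x;y,z)$ say that $z(x+y)$ is a nonzero square. For fixed $n$, the formulas $\varphi(x;y_n,z_m)$ are pairwise inconsistent. For $h:\omega\to\omega$ and $r<\omega$, the conditions
\[
w_n^2=z_{h(n)}(x+y_n),\qquad w_n\ne0\qquad(n<r)
\]
define a smooth absolutely irreducible curve. It has points in each $K_i$, obtained by taking $x$ to be a large square. So it has a $K$-point, and $\varphi$ has TP$_2$.
\end{proof}

\begin{example}
Fields as in the last assertion exist among both the PRC and the PpC fields. Let $F_0=\QQ$, and let $L_0$ be a real or $p$-adic closure. Given $F_n\subseteq L_n$, let $F_{n+1}$ be the function field of the product of all absolutely irreducible affine $F_n$-varieties with a smooth $L_n$-point. Embed it generically in an elementary extension of $L_n$, and let $L_{n+1}$ be its relative algebraic closure there. Then $K=\bigcup_nF_n$ satisfies the local-global principle for the single field $\bigcup_nL_n$. For each $n$, the field $K$ is regular over $F_n(t)$ for some transcendental $t$, so $K$ is Hilbertian.
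\end{example}

Our amalgamation theorem uses the rigidity \eqref{eq:rigid}, which fails for general henselian fields. Our tree argument uses that the fields along an inconsistent set all meet in the same base, which need not hold for the bizarre tree property (BTP) of \cite{KR23}. We therefore ask:

\begin{question}
Does Theorem \ref{thm:main} hold for BTP? Does it have an analogue for the pseudo $T$-closed fields of \cite{MR23} whose localizations are arbitrary NATP henselian fields?
\end{question}

\end{document}
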